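\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Per}{\operatorname{Per}}

\title{A short proof that the tristochastic polytope\\ has many vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Omega^{(2)}_n$ be the polytope of nonnegative $n\times n\times n$ arrays whose line sums all equal $1$. Each of the $L_n$ Latin squares of order $n$ is one of its vertices. Linial and Luria showed that the total number of vertices is at least $L_n^{3/2-o(1)}$, and Linial, Luria and Trakhtman recently raised this to $L_n^{2-o(1)}$. We give a short proof of the stronger bound, which treats even and odd $n$ alike. The first $o(n)$ layers of the array are written down explicitly, using a cyclic shift and the reversal of an interval, and the other layers are made of freely chosen perfect matchings. The only outside result needed is the van der Waerden bound on permanents.
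\end{abstract}

\section{Introduction}

Let $\Omega_n$ be the polytope of $n\times n$ doubly stochastic matrices. By the Birkhoff--von Neumann theorem, its vertices are exactly the permutation matrices. This note concerns the three-dimensional version of $\Omega_n$, whose integral points account for very few of its vertices.

An $n\times n\times n$ array $A$ has three kinds of \emph{lines}: the rows $A(i,\cdot,k)$, the columns $A(\cdot,j,k)$ and the shafts $A(i,j,\cdot)$. The matrix $A_k=A(\cdot,\cdot,k)$ is its $k$-th \emph{layer}, and $\supp(A)$ is the set of positions of its nonzero entries. The array is \emph{tristochastic} if it is nonnegative and all of its line sums are $1$. Such arrays form a polytope $\Omega^{(2)}_n$, and the zero-one arrays among them are the Latin squares of order $n$. We write $L_n$ for their number.

Linial and Luria~\cite{LL} proved that $\Omega^{(2)}_n$ has at least $L_n^{3/2-o(1)}$ vertices, by a construction that they describe for even $n$. Linial, Luria and Trakhtman~\cite{LLT} improved the bound to $L_n^{2-o(1)}$. Our purpose is to give a simpler proof of both results (Theorem~\ref{main}).

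\subsection{Background material}

A Latin square is determined by choosing one of $n$ positions in each of the $n^2$ shafts, so
\begin{equation}\label{latin}
L_n\le n^{n^2}.
\end{equation}

The permanent of an $n\times n$ matrix $M$ is $\Per(M)=\sum_{\sigma\in \mathbb S_n}\prod_i M(i,\sigma(i))$. We use the following theorem of Egorychev~\cite{Eg} and Falikman~\cite{Fal}, which was conjectured by van der Waerden.

\begin{theorem}\label{vdw}
Every $n\times n$ doubly stochastic matrix has permanent at least $n!/n^n$.
\end{theorem}

Call a set $S\subseteq[n]^2$ \emph{$r$-regular} if it has exactly $r$ elements in each row and in each column. For $r\ge1$, apply Theorem~\ref{vdw} to $1/r$ times the indicator matrix of $S$. Since $n!\ge(n/e)^n$, we find that
\begin{equation}\label{match}
\text{an $r$-regular set supports at least $(r/e)^n$ permutation matrices.}
\end{equation}
In particular, it supports at least one.

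\subsection{Definitions and a motivating example}

A \emph{perturbation} of $A\in\Omega^{(2)}_n$ is a real array $\Delta$ with $\supp(\Delta)\subseteq\supp(A)$ whose line sums are all zero. If $A$ is the midpoint of two distinct members $X,Y$ of $\Omega^{(2)}_n$, then $X$ and $Y$ vanish wherever $A$ does, so $X-Y$ is a nonzero perturbation. Thus \emph{$A$ is a vertex if its only perturbation is zero}.

As an example, let $A\in\Omega^{(2)}_5$ be the array for which $2A_1,\dots,2A_5$ are
\[
\left[\begin{smallmatrix}
1&0&0&0&1\\ 1&1&0&0&0\\ 0&1&1&0&0\\ 0&0&1&1&0\\ 0&0&0&1&1
\end{smallmatrix}\right],\quad
\left[\begin{smallmatrix}
0&1&1&0&0\\ 0&0&1&1&0\\ 0&0&0&1&1\\ 1&0&0&0&1\\ 1&1&0&0&0
\end{smallmatrix}\right],\quad
\left[\begin{smallmatrix}
0&1&1&0&0\\ 1&1&0&0&0\\ 0&0&1&1&0\\ 0&0&0&1&1\\ 1&0&0&0&1
\end{smallmatrix}\right],\quad
\left[\begin{smallmatrix}
1&0&0&1&0\\ 0&0&0&1&1\\ 1&0&0&0&1\\ 0&1&1&0&0\\ 0&1&1&0&0
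\end{smallmatrix}\right],\quad
\left[\begin{smallmatrix}
0&0&0&1&1\\ 0&0&1&0&1\\ 1&1&0&0&0\\ 1&1&0&0&0\\ 0&0&1&1&0
\end{smallmatrix}\right].
\]
In each of the first three layers, the steps along rows and columns join the support into a single cycle, on which a perturbation must alternate in sign. This leaves one unknown per layer. The shafts at $(2,1)$, $(5,5)$ and $(1,2)$ force all three unknowns to be zero. The zeros then spread through shafts and rows to the fourth layer and to the fifth, so $A$ is a vertex. This is the smallest case of the construction in Section~\ref{proof}.

\subsection{A scheme for constructing vertices}

Like~\cite{LL} and~\cite{LLT}, we construct arrays with two entries $\frac12$ in each line, one layer at a time. The overall plan is due to~\cite{LL}: start with layers that are long cycles, tie them together, and create an odd cycle, which rules out perturbations. In~\cite{LL}, half of the layers come from a Hamiltonian double Latin square. One further layer connects them, and another carries an odd cycle that is located by a counting argument.

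The construction in~\cite{LLT} has five stages. The first produces about $n/10$ layers of Hamilton cycles, using the Moon--Moser theorem, a switching argument and the Cuckler--Kahn estimate for the number of Hamilton cycles. The second connects these layers, and the third creates an odd cycle with the help of Br\`egman's inequality. The last two stages complete the array with pairs of perfect matchings.

Our rule for completing the array is that of the last two stages of~\cite{LLT}. What is new is the treatment of the initial layers, which is where the difficulty of both earlier proofs lies. We observe that about $n/\log n$ such layers are enough, and then they need not contribute to the count at all. It therefore suffices to exhibit one choice of them. We take circulant matrices, followed by a single explicit layer that both connects them and supplies the odd cycle.

\begin{theorem}[\cite{LL,LLT}]\label{main}
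As $n\to\infty$, the polytope $\Omega^{(2)}_n$ has at least $n^{(2-o(1))n^2}$ vertices. Hence, by \eqref{latin}, it has at least $L_n^{2-o(1)}$ vertices, and in particular at least $L_n^{3/2-o(1)}$.
\end{theorem}

\section{Proof of Theorem~\ref{main}}\label{proof}

\subsection{The construction}

Fix an even integer $m$ with $2\le m<n/2$. Row and column indices are taken modulo $n$, and \emph{diagonal $a$} is the set of positions $(i,i+a)$. Let $C$ be the permutation matrix supported on diagonal $1$. Then $C^a$ is supported on diagonal $a$, and multiplying a matrix by $C$ on the right moves its entries one step to the right, cyclically.

At any point in the construction, we call a position $(i,j)$ \emph{empty}, \emph{half-full} or \emph{full} if its shaft has so far received zero, one or two entries $\frac12$, respectively.

\paragraph{The first $m+1$ layers.}
Let $I=\{\pm1,\pm3,\dots,\pm(m-1)\}$. The first $m$ layers are
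\[
\tfrac12\,(C^a+C^{a+1}),\qquad a\in I .
\]
They cover each of the $2m$ distinct diagonals $-m+1,\dots,m$ exactly once. Layer $m+1$ is
\[
\tfrac12\,(R+RC),
\]
where $R$ is the permutation matrix that reverses $1,\dots,m$ and fixes the other indices. The ones of $R$ are at $(i,m+1-i)$ for $1\le i\le m$ and at $(i,i)$ for $m<i\le n$. As $i$ runs from $1$ to $m$, the difference $m+1-2i$ runs through $I$. Therefore
\begin{equation}\label{meets}
\text{the diagonals that contain a one of $R$ are exactly those in $I\cup\{0\}$.}
\end{equation}
In particular, both $R$ and $RC$ are supported on the diagonals $-m+1,\dots,m$, so layer $m+1$ uses only half-full positions. Once it is placed, the half-full positions form a $(2m-2)$-regular set and the empty positions form an $(n-2m)$-regular set.

\paragraph{The remaining layers.}
Each further layer is $\frac12(P+Q)$, where $P$ is any permutation matrix supported on half-full positions. As long as there are empty positions, $Q$ is any permutation matrix supported on them. Afterwards, $Q$ is any permutation matrix supported on the half-full positions not used by $P$.

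A layer of the first kind fills the positions of $P$ and makes those of $Q$ half-full. So the half-full set stays $(2m-2)$-regular, while the empty set stays regular and its degree drops by one. After $n-2m$ such layers no position is empty. Each layer of the second kind lowers the degree of the half-full set by two, so after $m-1$ of them every position is full. By \eqref{match}, the required $P$ and $Q$ exist at every step.

We have placed $(m+1)+(n-2m)+(m-1)=n$ doubly stochastic layers, and every shaft sums to $1$. The result is an array $A\in\Omega^{(2)}_n$ with exactly two nonzero entries in each line.

\subsection{Every outcome is a vertex}

\begin{proposition}
Whatever choices are made, $A$ is a vertex of $\Omega^{(2)}_n$.
\end{proposition}

\begin{proof}
Let $\Delta$ be a perturbation of $A$. We show that $\Delta=0$.

Each of the first $m+1$ layers of $A$ has the form $\frac12(T+TC)$ for a permutation matrix $T$. In such a layer, let $u_j$ be the entry of $\Delta$ at the position of the one of $T$ in column $j$. Its row sums to zero, so the entry immediately to its right is $-u_j$. Column $j+1$ also sums to zero, so $u_{j+1}=u_j$. Hence this layer of $\Delta$ is a multiple of $T-TC$, and the first $m+1$ layers of $\Delta$ are
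\[
t_a\,(C^a-C^{a+1})\quad(a\in I)\qquad\text{and}\qquad t\,(R-RC)
\]
for some real numbers $t_a$ and $t$.

The shaft through a one of $R$ meets $\supp(A)$ only in layer $m+1$ and in one earlier layer. By \eqref{meets}, there is such a shaft on every diagonal $a\in I$, and it gives
\[
t+t_a=0 .
\]
There is also such a shaft on diagonal $0$. This diagonal is covered by the layer with $a=-1$, so
\[
t-t_{-1}=0 .
\]
As $-1\in I$, these equations imply that $t=0$ and that all $t_a=0$.

Now consider a later layer $\frac12(P+Q)$, and assume by induction that $\Delta$ vanishes on all the layers before it. The shaft through a one of $P$ meets $\supp(A)$ only in this layer and in one earlier layer, so in this layer $\Delta$ vanishes at the positions of $P$. Each row of the layer has just one other position in $\supp(A)$, so $\Delta$ vanishes there too.
\end{proof}

\subsection{Counting the outcomes}

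Put $N=n-2m$, and consider the $N$ layers of the first kind. In each of them, $P$ is chosen in a $(2m-2)$-regular set and $Q$ in an $r$-regular set, where $r=N,N-1,\dots,1$ in turn. Different choices give different arrays, since $P$ is the part of the layer at positions that were half-full and $Q$ is the rest. By \eqref{match}, the number of vertices is at least
\[
\prod_{r=1}^{N}\left(\frac{2m-2}{e}\right)^{n}\left(\frac re\right)^{n}
\;\ge\;\left(\frac{(2m-2)N}{e^3}\right)^{nN}.
\]
Take $m=2\lceil n/\ln n\rceil$, which is less than $n/2$ for large $n$. Then $2m-2=n^{1-o(1)}$ and $N=(1-o(1))n$, so the bound is $n^{(2-o(1))n^2}$. This proves Theorem~\ref{main}. \qed

\section{Remarks and open questions}

A shaft with entries in $\{0,\frac12,1\}$ and sum $1$ can be chosen in $\binom{n+1}{2}\le n^2$ ways. So $\Omega^{(2)}_n$ has at most $n^{2n^2}$ half-integral points, and the constant $2$ in Theorem~\ref{main} is best possible for vertices of this kind. We have not tried to optimize the $o(1)$ term. Two questions from~\cite{LL} are not settled by our argument.

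\begin{itemize}
\item
How many vertices does $\Omega^{(2)}_n$ have? The upper bound in~\cite{LL} is $n^{3n^2}$. Potapov and Taranenko~\cite{PT} conjecture that the number is $n^{(c+o(1))n^2}$ for some constant $c$. To show that $c>2$, one would need vertices that are not half-integral.
\item
What happens for arrays with four or more indices? Our layers are matrices, so every regular set of positions supports many permutations. The corresponding completion step is not available in higher dimensions.
\end{itemize}

\end{document}
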